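\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\Mb}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\MTL}{\mathcal{M}_{g,n}^{\mathrm{TL}}}
\newcommand{\Jb}{\overline{\mathcal{J}}_{g,n}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ThDiv}{\overline{\Theta}}
\newcommand{\ThCl}{\overline{\theta}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremNL}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Wall-crossing by a count of lengths]{Wall-crossing for the universal theta divisor by a count of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kass and Pagani extended the universal Jacobian and its theta divisor over the moduli space of treelike curves, once for each nondegenerate stability parameter, and they determined how the class of the divisor jumps across a wall. We give a short proof of their formula that uses no intersection theory. The multiplicity of a theta divisor at a point of codimension $1$ is the length of a cohomology module, and one exact sequence shows that crossing a wall changes this length by the Euler characteristic of a line bundle on a smooth curve.

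The formula is obtained as an equality of divisors. We also recover the pullback of the theta class to the moduli space of curves without the Grothendieck--Riemann--Roch theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the wall-crossing formula for theta divisors on compactified universal Jacobians. Over the moduli space of smooth pointed curves of genus $g$, the theta divisor consists of the line bundles of degree $g-1$ that have a nonzero section. To extend the universal Jacobian over reducible curves one has to decide how the degree is shared among the components. In \cite{KP}, Kass and Pagani encode this decision in a stability parameter $\phi$. Each nondegenerate $\phi$ gives a stack $\Jb(\phi)$ over the locus $\MTL\subset\Mb$ of treelike curves, carrying a theta divisor $\ThDiv(\phi)$ with class $\ThCl(\phi)$.

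Walls divide the space of parameters into polytopes, and each wall belongs to a boundary divisor $\Delta_{i,S}$. A general curve in $\Delta_{i,S}$ has two components, of genera $i$ and $g-i$. As the parameter moves across the wall from $\phi_1$ to $\phi_2$, the stable bidegree on this curve moves from $(d,g-1-d)$ to $(d+1,g-2-d)$. Twisting by a component of the universal curve gives an isomorphism $\tau\colon\Jb(\phi_1)\to\Jb(\phi_2)$, through which the two theta divisors can be compared. Write $f$ for the forgetful map to $\MTL$.

\begin{theoremNL}[Theorem~\ref{thm:wc}]
On $\Jb(\phi_1)$ there is an equality of divisors
\[
\tau^*\ThDiv(\phi_2)-\ThDiv(\phi_1)=(d+1-i)\cdot f^*\Delta_{i,S}.
\]
\end{theoremNL}

Passing to classes gives $\ThCl(\phi_2)-\ThCl(\phi_1)=(d+1-i)\cdot\delta_{i,S}$, which is the main result of Kass and Pagani \cite[Theorem~4.1]{KP}.

The proof takes place over the discrete valuation ring at a generic point of $f^*\Delta_{i,S}$. Over this ring we have a line bundle $F$ on a family of curves, and $\tau$ replaces it by $F(-Y)$, where $Y$ is the genus $i$ component of the closed fiber. The multiplicities of the two theta divisors are the lengths of $H^1(F)$ and $H^1(F(-Y))$. The exact sequence
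\[
0\to H^0(F|_Y)\to H^1(F(-Y))\to H^1(F)\to H^1(F|_Y)\to 0
\]
shows that they differ by $\chi(F|_Y)=d+1-i$.

The other ingredient in the applications given in \cite{KP} is the pullback of $\ThCl(\phi)$ along the section defined by $\OO(d_1p_1+\dots+d_np_n)$. In Section~\ref{sec:pullback} we recover that formula too, by twisting along the markings.

We now compare this argument with earlier ones. Kass and Pagani prove that the fibers of $f$ are irreducible, and deduce that the difference of the theta classes is a multiple of $\delta_{i,S}$. To find the multiple they build a test family by blowing up and gluing surfaces, lift it to $\Jb(\phi_1)$, compute the Todd class of its singular total space, and apply the Grothendieck--Riemann--Roch theorem. Dudin \cite{Dudin} and Pagani--Ricolfi--van Zelm \cite{PRvZ} compute pullbacks of theta classes, with rational coefficients, by applying that theorem to the universal curve. The work closest to ours is that of Abreu and Pagani \cite{AP}, who obtain the formula as the codimension~$1$ case of a wall-crossing formula for Brill--Noether classes. They too express the difference through the restrictions of the tautological sheaf to the components, and they evaluate it by a calculation with Chern classes on boundary strata. The proof below needs no test curve, no irreducibility of fibers and no characteristic classes. Its tools are the diagonalization of a matrix over a discrete valuation ring and the Riemann--Roch theorem on one smooth curve, and it treats all pairs $(i,S)$ alike.

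These tools are classical, and our contribution is only to show that they suffice. Twisting by a component is the basic operation of limit linear series \cite{EH}. Reading multiplicities as lengths of cohomology is the simplest case of the $\operatorname{Div}$ construction of Knudsen and Mumford \cite{KM}, and it is familiar from work on singularities of theta divisors such as \cite{CMK}. Kass and Pagani themselves point out, in the remark after their theorem, that the coefficient they have computed is an Euler characteristic. From \cite{KP} we take the definitions and none of the results. Section~\ref{sec:stability} reproves what is needed to state the theorem, quoting Melo for the existence and smoothness of the stack of simple sheaves.

\section{Conventions}

The ground field is algebraically closed of characteristic $0$. As in \cite[Section~4]{KP}, we assume $n\ge1$ and $2g-2+n>0$. For every integer $m$ we set $\binom m2=m(m-1)/2$.

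\subsection{Curves and sheaves}
A stable pointed curve $C$ is \textbf{treelike} if every node joining two different components is separating. A separating node $e$ cuts $C$ into two \textbf{sides} $C_e^+$ and $C_e^-$, labelled so that $p_1\in C_e^+$. The \textbf{type} of $e$ is the pair $(i,S)$ formed by the arithmetic genus of $C_e^+$ and the set of markings on it. The index $(i,S)$ always ranges over the types that occur on curves in $\Mb$.

A \textbf{sheaf} on $C$ means a torsion-free sheaf of rank $1$, and families of sheaves are flat over the base. For a subcurve $Y\subseteq C$ we put $\deg_YF=\chi(F_Y)-\chi(\OO_Y)$, where $F_Y$ is $F|_Y$ modulo torsion.

\subsection{Moduli of curves}\label{sec:moduli}
We use the following standard facts \cite{DM,Knudsen}. The stack $\Mb$ is smooth of dimension $3g-3+n$, the total space of its universal curve is smooth, and the locus of curves with more than one node has codimension at least $2$. The treelike curves form an open substack $\MTL$, whose universal curve we denote by $\pi\colon\C\to\MTL$.

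The curves with a node of type $(i,S)$ form a reduced divisor $\Delta_{i,S}$, with class $\delta_{i,S}$. We have $\pi^*\Delta_{i,S}=\C^+_{i,S}+\C^-_{i,S}$, where the Cartier divisor $\C_{i,S}^\pm$ is swept out by the sides $C_e^\pm$. If $e$ is the only node of $C$, then \'etale locally at $e$ the universal curve is $xy=t$, where $t$, $y$ and $x$ are equations of $\Delta_{i,S}$, $\C^+_{i,S}$ and $\C^-_{i,S}$. In particular, over the curves with one node, $\C^+_{i,S}\to\Delta_{i,S}$ is a family of smooth curves of genus $i$.

\section{Stability conditions}\label{sec:stability}

This section introduces the objects in the statement of the theorem. Section~\ref{sec:space} describes the stable sheaves, Section~\ref{sec:walls} the walls and the twist that crosses them, and Section~\ref{sec:theta} the theta divisor.

\subsection{The stability space}\label{sec:space}
The following definition is that of \cite{KP}, which adapts the one of Oda and Seshadri \cite{OS}.

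\begin{definition}
A \textbf{stability parameter} $\phi$ assigns real weights with sum $g-1$ to the vertices of the dual graph of each treelike curve, in such a way that weights add up when edges are contracted. Write $\phi(Y)$ for the total weight of a subcurve $Y$, and $Y^c$ for the complementary subcurve. A sheaf $F$ of degree $g-1$ on $C$ is \textbf{$\phi$-semistable} if
\[
\deg_YF-\phi(Y)\ge-\tfrac12\,\#(Y\cap Y^c)\qquad\text{for all subcurves }\emptyset\ne Y\subsetneq C,
\]
and \textbf{$\phi$-stable} if all these inequalities are strict. The parameter is \textbf{nondegenerate} if the two notions agree on all treelike curves.
\end{definition}

Contracting all edges except $e$ shows that $\phi(C_e^+)$ depends only on the type $(i,S)$ of $e$. We call this number $\phi^+(i,S)$, and we set $d_\phi(i,S)=\lfloor\phi^+(i,S)+\frac12\rfloor$.

\begin{lemma}\label{lem:stable}
The parameter $\phi$ is nondegenerate if and only if no $\phi^+(i,S)$ lies in $\frac12+\mathbb Z$. In that case a sheaf $F$ of degree $g-1$ is $\phi$-stable if and only if, for every separating node $e$, it is locally free at $e$ and has degree $d_\phi(i,S)$ on $C_e^+$, where $(i,S)$ is the type of $e$.
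\end{lemma}

\begin{proof}
If $\phi^+(i,S)=d+\frac12$, then a line bundle of bidegree $(d,g-1-d)$ on a general curve of $\Delta_{i,S}$ is semistable but not stable.

Suppose that no $\phi^+(i,S)$ lies in $\frac12+\mathbb Z$, and put $u(Y)=\deg_YF-\phi(Y)$. We have $u(C_e^+)+u(C_e^-)=-\epsilon$, where $\epsilon=0$ if $F$ is locally free at $e$ and $\epsilon=1$ otherwise. If $F$ is semistable, then $-\frac12\le u(C_e^+)\le\frac12-\epsilon$. Since $u(C_e^+)\neq\pm\frac12$, this forces $\epsilon=0$ and $|u(C_e^\pm)|<\frac12$, which is the stated condition.

Conversely, under that condition $u$ is additive over irreducible components and $u(C)=0$. If $Y$ is connected and meets $Y^c$ in $m\geq 1$ nodes, then $Y^c$ is a disjoint union of $m$ sides, so $|u(Y)|=|u(Y^c)|<m/2$. Summing over connected components gives the strict inequality for every $Y$, so $F$ is stable.
\end{proof}

\subsection{Walls and twists}\label{sec:walls}
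In \cite{KP} the walls are defined by equality in the stability inequality for subcurves $Y$ such that $Y$ and $Y^c$ are both connected. On a treelike curve these subcurves are the sides. The \textbf{walls} are therefore the hyperplanes
\[
H(i,S,d)=\{\phi : \phi^+(i,S)=d+\tfrac12\},\qquad d\in\mathbb Z,
\]
and the \textbf{stability polytopes} are the connected components of their complement.

The numbers $\phi^+(i,S)$ can be prescribed independently. Indeed, for each edge of type $(i,S)$, move weight $s\in\mathbb R$ from its endpoint on the negative side to its endpoint on the positive side. This respects contractions, adds $s$ to $\phi^+(i,S)$, and fixes every other $\phi^+(i',S')$. The polytopes are thus the preimages of open unit cubes, one for each integer-valued function $d_\phi$. The polytopes of $\phi_1$ and $\phi_2$ share a facet in $H(i,S,d)$, with $\phi_2$ on the side where $\phi^+(i,S)$ is larger, exactly when
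\begin{equation}\label{eq:adjacent}
d_{\phi_1}(i,S)=d,\qquad d_{\phi_2}(i,S)=d+1,\qquad d_{\phi_1}=d_{\phi_2}\text{ on all other types.}
\end{equation}

\begin{lemma}\label{lem:twist}
Let $\phi_1$ and $\phi_2$ be nondegenerate. Tensoring with $\OO\bigl(-\sum a_{i,S}\,\C_{i,S}^+\bigr)$ takes the $\phi_1$-stable sheaves bijectively to the $\phi_2$-stable sheaves if and only if $a_{i,S}=d_{\phi_2}(i,S)-d_{\phi_1}(i,S)$ for all $(i,S)$.
\end{lemma}

\begin{proof}
The line bundle $L=\OO(-\C^+_{i,S})$ is trivial on smooth fibers, so it has total degree $0$ on all fibers. By Lemma~\ref{lem:stable}, it suffices to show that $\deg_{C_e^+}L$ is $1$ when $e$ has type $(i,S)$ and $0$ otherwise. Smoothing the other nodes of $C$ does not change this degree, so we may assume that $e$ is the only node. If $e$ has another type, then $C$ misses $\C^+_{i,S}$. If it has type $(i,S)$, then $L|_C\cong\OO(\C^-_{i,S})|_C$, and $\C^-_{i,S}$ meets $C_e^+$ in the reduced point $e$.
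\end{proof}

\subsection{The Jacobian and its theta divisor}\label{sec:theta}
We quote one foundational result, due to Melo and based on the work of Altman--Kleiman and Esteves \cite{Esteves}; see \cite[Theorem~A and the discussion following it]{Melo15} and \cite{Melo19}.
\begin{quote}
\emph{The stack of stable $n$-pointed curves of genus $g$ with a simple torsion-free rank $1$ sheaf of given degree, rigidified by scalar automorphisms, is a smooth irreducible Deligne--Mumford stack of dimension $4g-3+n$, representable over $\Mb$.}
\end{quote}
Since $n\geq1$, rigidifying amounts to trivializing the sheaf along $p_1$, so there is a tautological sheaf $F_{\mathrm{tau}}$ on the universal curve over this stack.

Let $\phi$ be nondegenerate. A sheaf on a treelike curve is simple exactly when it is locally free at the separating nodes, and its degrees on the sides of such a node are then locally constant in families. By Lemma~\ref{lem:stable}, the $\phi$-stable sheaves therefore form an open substack. This is $\Jb(\phi)$, and $f\colon\Jb(\phi)\to\MTL$ is its forgetful map. The twist in Lemma~\ref{lem:twist} defines an isomorphism
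\[
\tau\colon\Jb(\phi_1)\longrightarrow\Jb(\phi_2),
\]
whose inverse is the opposite twist. Since $\OO(\C^-_{i,S})$ and $\OO(-\C^+_{i,S})$ differ by a pullback from the base, $\tau$ is the only isomorphism given by twisting with the divisors $\C^\pm_{i,S}$. It is thus the identification used in \cite{KP}.

Locally on the base $\Spec A$ of a family of curves $X$, the cohomology of a family of sheaves $F$ is computed, compatibly with base change, by a two-term complex of finite free modules \cite[Section~6.1]{Esteves}. In degree $g-1$ the Euler characteristic vanishes, so the two ranks agree:
\begin{equation}\label{eq:matrix}
0\to H^0(X,F)\to A^r\xrightarrow{\ \alpha\ }A^r\to H^1(X,F)\to0.
\end{equation}

\begin{definition}
The \textbf{theta divisor} $\ThDiv(\phi)\subset\Jb(\phi)$ is given on \'etale charts by the equation $\det\alpha=0$, with $\alpha$ as in \eqref{eq:matrix} for $F=F_{\mathrm{tau}}$. Its class is $\ThCl(\phi)$.
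\end{definition}

This is the definition in \cite{KP}: the functions $\det\alpha$ are the local expressions of the canonical section of $\det(\mathbb R\pi_*F_{\mathrm{tau}})^{-1}$. The ideal $(\det\alpha)$ is the zeroth Fitting ideal of $H^1(X,F)$. It is therefore independent of the complex, and it does not change when $F$ is tensored with a line bundle from the base. A general line bundle of degree $g-1$ on a smooth curve has no nonzero section, so $\ThDiv(\phi)$ is a proper closed substack. As $\Jb(\phi)$ is smooth and irreducible, $\ThDiv(\phi)$ is an effective Cartier divisor.

\section{Wall-crossing formula for the theta divisor}\label{sec:wc}

We now prove the formula by comparing multiplicities. The proof uses two short lemmas, which are given at the end of the section.

Throughout, $z$ is a point of codimension $1$ on a scheme $U$ that is \'etale over $\Jb(\phi)$, for a nondegenerate $\phi$. Its local ring $R=\OO_{U,z}$ is a discrete valuation ring, with residue field $\kappa$. We write $X\to\Spec R$ for the induced family of curves and $F$ for the pullback of $F_{\mathrm{tau}}$ to $X$.

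\begin{theorem}\label{thm:wc}
Let $\phi_1$ and $\phi_2$ be nondegenerate parameters whose polytopes share a facet in the wall $H(i,S,d)$, ordered as in \eqref{eq:adjacent}. Then
\begin{equation}\label{eq:wc}
\tau^*\ThDiv(\phi_2)-\ThDiv(\phi_1)=(d+1-i)\cdot f^*\Delta_{i,S}
\end{equation}
as divisors on $\Jb(\phi_1)$. In particular, omitting $\tau^*$ and $f^*$ from the notation,
\[
\ThCl(\phi_2)-\ThCl(\phi_1)=\left(\left\lfloor\phi_2^+(i,S)+\tfrac12\right\rfloor-i\right)\cdot\delta_{i,S}=(d+1-i)\cdot\delta_{i,S}.
\]
\end{theorem}

\begin{proof}
Since $\Jb(\phi_1)$ is smooth, it suffices to compare multiplicities at each point $z$ as above, with $\phi=\phi_1$. By \eqref{eq:adjacent}, the isomorphism $\tau$ sends $F$ to $F'=F\otimes\OO(-\C^+_{i,S})$. Apply Lemma~\ref{lem:length} to the chart $U\to\Jb(\phi_1)$ and to its composite with $\tau$. We get $H^0(X,F)=0$ and
\begin{equation}\label{eq:difference}
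\mult_z\bigl(\tau^*\ThDiv(\phi_2)-\ThDiv(\phi_1)\bigr)=\length_RH^1(X,F')-\length_RH^1(X,F).
\end{equation}

If $z$ does not lie over $\Delta_{i,S}$, then $F'=F$, and both sides of \eqref{eq:wc} have multiplicity $0$.

Suppose that $z$ lies over $\Delta_{i,S}$. By Lemma~\ref{lem:boundary}, the divisor $f^*\Delta_{i,S}$ has multiplicity $1$ at $z$, the sheaf $F$ is a line bundle, and $F'=F(-Y)$, where $Y$ is a smooth curve of genus $i$ over $\kappa$ on which $F$ has degree $d$. The cohomology sequence of $0\to F'\to F\to F|_Y\to0$ reads
\[
0\to H^0(Y,F|_Y)\to H^1(X,F')\to H^1(X,F)\to H^1(Y,F|_Y)\to0,
\]
because $H^0(X,F)=0$ and because $H^2$ vanishes on a family of curves over an affine base. The outer terms are $\kappa$-vector spaces, so their lengths are their dimensions. By additivity of length and Riemann--Roch on $Y$, the right-hand side of \eqref{eq:difference} equals
\[
h^0(Y,F|_Y)-h^1(Y,F|_Y)=d+1-i.\qedhere
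\]
\end{proof}

\begin{corollary}\label{cor:all}
For any two nondegenerate parameters $\phi_1$ and $\phi_2$,
\[
\tau^*\ThDiv(\phi_2)-\ThDiv(\phi_1)=\sum_{(i,S)}\left(\binom{d_{\phi_2}(i,S)-i+1}{2}-\binom{d_{\phi_1}(i,S)-i+1}{2}\right)\cdot f^*\Delta_{i,S}.
\]
\end{corollary}

\begin{proof}
Pass from $d_{\phi_1}$ to $d_{\phi_2}$ by changing one value by $\pm1$ at a time. The successive twists compose to $\tau$, and the terms \eqref{eq:wc} telescope because $d+1-i=\binom{d-i+2}{2}-\binom{d-i+1}{2}$.
\end{proof}

It remains to prove the two lemmas.

\begin{lemma}\label{lem:length}
We have $H^0(X,F)=0$ and $\mult_z\ThDiv(\phi)=\length_RH^1(X,F)$.
\end{lemma}

\begin{proof}
Take $A=R$ in \eqref{eq:matrix}, and let $t$ be a uniformizer. Since $\det\alpha\ne0$, row and column operations bring $\alpha$ to the form $\operatorname{diag}(t^{m_1},\dots,t^{m_r})$. This matrix is injective. The valuation of its determinant and the length of its cokernel are both $m_1+\dots+m_r$.
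\end{proof}

\begin{lemma}\label{lem:boundary}
Suppose that $z$ lies over $\Delta_{i,S}$. Then $\mult_zf^*\Delta_{i,S}=1$, and $\C^+_{i,S}$ pulls back to a Cartier divisor $Y\subset X$ that is a smooth curve of genus $i$ over $\kappa$. The sheaf $F$ is a line bundle on $X$, of degree $d_\phi(i,S)$ on $Y$.
\end{lemma}

\begin{proof}
Every sheaf on a nodal curve is the direct image of a line bundle on a partial normalization, so the fibers of $f$ have dimension at most $g$. Hence the part of $\Jb(\phi)$ lying over curves with more than one node has codimension at least $2$, and the closed fiber of $X$ has exactly one node. By Lemma~\ref{lem:stable}, the restriction of $F$ to this fiber is a line bundle, of degree $d_\phi(i,S)$ on the positive side. By flatness, $F$ is a line bundle on $X$.

The map $f$ is smooth at line bundles, since the obstructions to deforming a line bundle along with a curve $C$ lie in $H^2(C,\OO_C)=0$. So a local equation $t$ of the reduced divisor $\Delta_{i,S}$ pulls back to a uniformizer of $R$. By Section~\ref{sec:moduli}, the preimage $Y$ of $\C^+_{i,S}$ is then a smooth curve of genus $i$ over $R/(t)=\kappa$. Its local equations divide $t$, so they are not zero divisors on $X$.
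\end{proof}

\section{Pullbacks to the moduli space of curves}\label{sec:pullback}

Here we deduce \cite[Theorem~5.1]{KP}. Nothing in this section is needed for Theorem~\ref{thm:wc}.

Let $\vec d=(d_1,\dots,d_n)$ be integers with sum $g-1$, and put $d_S=\sum_{j\in S}d_j$. The multidegree of $\OO(\sum d_jp_j)$ is a stability parameter $\phi_{\vec d}$ with $\phi_{\vec d}^+(i,S)=d_S$. By Lemma~\ref{lem:stable} this parameter is nondegenerate, and $\OO(\sum d_jp_j)$ defines a section of $\Jb(\phi_{\vec d})\to\MTL$. Composing with $\tau$ gives a section $s_{\vec d}\colon\MTL\to\Jb(\phi)$ for every nondegenerate $\phi$. Divisor classes on $\MTL$ extend uniquely to $\Mb$. As usual, $\lambda$ is the first Chern class of the Hodge bundle and $\psi_j$ is the cotangent class at $p_j$.

\begin{theorem}
For every nondegenerate $\phi$,
\[
s_{\vec d}^*\,\ThCl(\phi)=-\lambda+\sum_{j=1}^n\binom{d_j+1}{2}\psi_j+\sum_{(i,S)}\left(\binom{d_\phi(i,S)-i+1}{2}-\binom{d_S-i+1}{2}\right)\delta_{i,S}.
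\]
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:all} we may assume that $\phi=\phi_{\vec d}$. The rest is a standard induction with the determinant of cohomology. For coherent sheaves flat over the base, this determinant commutes with base change and is multiplicative in short exact sequences. In Euler characteristic $0$ it is also unchanged by twisting with a line bundle from the base \cite[Proposition~44]{Esteves}.

For any $D=\sum a_jp_j$ with $a_j\in\mathbb Z$, put $\vartheta(D)=-c_1\bigl(\det\mathbb R\pi_*\OO(D)\bigr)$. The class we want is $\vartheta(\sum d_jp_j)$. We have $\vartheta(0)=-\lambda$, because $\pi_*\OO$ is trivial and $R^1\pi_*\OO$ is dual to the Hodge bundle. The markings are disjoint, so $c_1(p_j^*\OO(D))=-a_j\psi_j$. The sequence
\[
0\to\OO(D-p_j)\to\OO(D)\to\OO(D)|_{p_j}\to0
\]
therefore gives $\vartheta(D)-\vartheta(D-p_j)=a_j\psi_j$. Ascending and descending induction on each $a_j$ yields $\vartheta(D)=-\lambda+\sum_j\binom{a_j+1}{2}\psi_j$.
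\end{proof}

\begin{thebibliography}{PRvZ18}

\bibitem[AP23]{AP}
A.~Abreu and N.~Pagani, \emph{Wall-crossing of universal Brill--Noether classes}, arXiv:2303.16836.

\bibitem[CMK12]{CMK}
S.~Casalaina-Martin and J.~L.~Kass, \emph{A Riemann singularity theorem for integral curves}, Amer. J. Math. \textbf{134} (2012); arXiv:0907.0212.

\bibitem[DM69]{DM}
P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[Dud15]{Dudin}
B.~Dudin, \emph{Compactified universal Jacobian and the double ramification cycle}, arXiv:1505.02897.

\bibitem[EH86]{EH}
D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem[Est01]{Esteves}
E.~Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3045--3095.

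\bibitem[KP17]{KP}
J.~L.~Kass and N.~Pagani, \emph{Extensions of the universal theta divisor}, Adv. Math. \textbf{321} (2017), 221--268; arXiv:1507.03564.

\bibitem[Knu83]{Knudsen}
F.~Knudsen, \emph{The projectivity of the moduli space of stable curves. II: The stacks $M_{g,n}$}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem[KM76]{KM}
F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves. I: Preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem[Mel15]{Melo15}
M.~Melo, \emph{Compactifications of the universal Jacobian over curves with marked points}, arXiv:1509.06177.

\bibitem[Mel19]{Melo19}
M.~Melo, \emph{Universal compactified Jacobians}, Port. Math. \textbf{76} (2019), 101--122.

\bibitem[OS79]{OS}
T.~Oda and C.~S.~Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

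\bibitem[PRvZ18]{PRvZ}
N.~Pagani, A.~T.~Ricolfi and J.~van Zelm, \emph{Pullbacks of universal Brill--Noether classes via Abel--Jacobi morphisms}, arXiv:1809.10668.

\end{thebibliography}

\end{document}
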